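# Cap diagrams without walls and characters of simple $GL_n$-modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tange computed decomposition numbers of $GL_n$ in characteristic $p$ for weights $[\lambda^1,\lambda^2]$ whose hook lengths are less than $p$. His cap diagrams lie on a circle with two walls that no cap may cross. We remove the walls and prove a cap formula for all *two-cluster* weights. It contains his rule, and it gives a positive combinatorial formula for the weight multiplicities of the corresponding simple modules. In particular we obtain the character of $L(a\varpi_i+b\varpi_j)$ for all $a,b,i,j,n$ and $p$.

## 1. Introduction

We work over an algebraically closed field $\Bbbk$ of characteristic $p>0$. As usual, $L$, $\nabla$, $T$ and $\chi$ denote simple modules, induced modules, indecomposable tilting modules and Weyl characters. The fundamental weights are $\varpi_i$, and $\lambda^T$ is the transpose of a partition $\lambda$.

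Call a finite set of integers a *cluster* if any two of its elements differ by less than $p$. Call it *two-cluster* if it is a union of two clusters. For a partition $\lambda$ with $\lambda_1\le m$, put
$$B_\lambda=\{\lambda^T_i+m-i:1\le i\le m\}.$$

**Previous results.** Tilting characters, and hence simple characters, are determined by $p$-Kazhdan–Lusztig polynomials [RW]. No general combinatorial formula for these polynomials is known. The best explicit results I know in our direction are as follows.

* Tange [T1, Theorems 6.1 and 7.1] gives tilting multiplicities and decomposition numbers for $[\lambda^1,\lambda^2]$ when both partitions have all hook lengths less than $p$. The sequel [T2] keeps this hypothesis. For fixed $p$, the number of these weights is bounded independently of $n$.
* Mathieu and Papadopoulo [MP] give $\operatorname{ch}L(\lambda)$ when $B_\lambda$ is one cluster. They deduce the characters of all $L(a\varpi_i)$.
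* The case $m=2$ follows from the tilting characters of $GL_2$ [D]. For $p\ge m$, Rasmussen's second cell multiplicities [R] treat a cluster together with one further point.

Hemmer and Turek [HT] recently found explicit columns of decomposition matrices for a different family, defined by a parity condition on arm lengths.

**New results.** We treat two arbitrary clusters in arbitrary positions, for all $m<2p$.

* Theorem A and Corollary B give the cap formula. Tange's Theorem 7.1 is the case where the clusters lie at the two ends of the available interval $[0,n+m)$.
* Theorem C gives all weight multiplicities of $L(\lambda)$ when $B_\lambda$ is two-cluster.
* Corollary D gives the characters of all $L(a\varpi_i+b\varpi_j)$, and dimensions of simple modules of symmetric groups.

Theorem A determines certain alternating sums of Weyl multiplicities of a tilting module, rather than its whole character. These sums suffice to determine the simple characters completely. Section 6 records a smaller extension of Tange's Theorem 6.1, in which the whole tilting character is obtained.

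**Sources of ideas.** The induction that shortens caps comes from Brundan–Stroppel and Cox–De Visscher, as used in [T1]. The passage from tilting multiplicities to simple characters follows [MP]. Our path model is a cylindrical version of that of Rhoades and Skandera [RS]. Circular weight diagrams also occur for general linear groups in the Verlinde category [U].

## 2. Results

Until Section 6, fix $2\le m<2p$. Let $G=GL_m$, with natural module $V$. Label a dominant weight $\mu$ of $G$ by the set $B=\{\mu_i+m-i\}$, and write $T(B)=T(\mu)$. Write $[M:T]$ for the multiplicity of $T$ as a direct summand of $M$.

The link with $GL_n$ is Donkin's duality ([D]; see also [MP]). If $\lambda,\mu$ are partitions with at most $n$ parts, all at most $m$, then
$$[\nabla(\mu):L(\lambda)]=(T(\lambda^T):\nabla(\mu^T)),\qquad \dim L(\lambda)_\nu=[\textstyle\bigwedge^\nu V:T(\lambda^T)].\tag{1}$$
The left sides refer to $GL_n$, and $\bigwedge^\nu V=\bigwedge^{\nu_1}V\otimes\dots\otimes\bigwedge^{\nu_n}V$.

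### 2.1 Folding

Let $U$ be the free abelian group on $u_j$, $j\in\mathbb Z$. For a finite set $S$, let $u_S$ be the exterior product of the $u_j$, $j\in S$, in decreasing order. We use the same convention for other letters. Identify the character ring $K$ of $G$ with $\bigwedge^mU$ by $\chi(\mu)=u_B$.

Let $\mathcal A$ be the exterior algebra over $\mathbb Z[x^{\pm1},y^{\pm1}]$ on generators $\xi_j,\eta_j$ ($j\in\mathbb Z$), subject to $\xi_{j+p}=x\xi_j$ and $\eta_{j+p}=y\eta_j$. Put
$$\psi_j=\xi_j+\eta_j,\qquad \omega_j=\xi_j\eta_j,\qquad \langle i,j\rangle=\xi_i\eta_j+\xi_j\eta_i .$$
Define the additive map
$$\Phi:K\to\mathcal A,\qquad \Phi(u_B)=\psi_B.$$
For a module $M$ write $\Phi M=\Phi(\operatorname{ch}M)$.

To *raise* a nonempty cluster $S$, replace $\min S$ by $\min S+p$. This multiplies $\xi_S$ by $(-1)^{|S|-1}x$. *Lowering* is the inverse operation. Any two clusters with the same residues modulo $p$ are related by these operations.

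Hence, for $a,b\ge1$, the monomials $\xi_S\eta_{S'}$ with $S,S'$ clusters of sizes $a,b$ form a $\mathbb Z$-basis of $\mathcal A_{a,b}$, the part with $a$ factors $\xi$ and $b$ factors $\eta$. Suppose $a+b=m$. List $S$ decreasingly and then $S'$ decreasingly as $s_1,\dots,s_m$. Expanding $\psi_B$ shows that the coefficient of $\xi_S\eta_{S'}$ in $\Phi(u_B)$ equals the coefficient of $u_B$ in
$$\sum_\gamma u_{s_1+p\gamma_1}\cdots u_{s_m+p\gamma_m},\qquad \gamma\in\mathbb Z^m,\quad \sum_{i\le a}\gamma_i=\sum_{i>a}\gamma_i=0.\tag{2}$$

### 2.2 Diagrams

An *arc* is a pair of integers $(i,j)$ with $i\le j<i+p$. It is a *double* if $i=j$, and a *cap* otherwise. A *diagram* $D$ consists of:

* a $p$-periodic set of arcs, without crossings or common ends, forming $k$ translation classes;
* a cluster $C$ of size $m-2k$ that meets $[i,j]$ for no arc $(i,j)$.

Sums and products over arcs are always taken over one arc from each class. Put
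$$Z(D)=(x-y)^k\prod_{\text{doubles }(j,j)}\omega_j\prod_{\text{caps }(i,j)}\langle i,j\rangle\cdot\psi_C .$$
This is well defined up to a power of $xy$.

Let $\tau_r(x,y)$ be the character of the $GL_2$-module $T(r,0)$. If $r+1=\sum_{i\le s}a_ip^i$ in base $p$, with $a_s\neq0$, then by [D]
$$\tau_r=\frac{x^{a_sp^s}-y^{a_sp^s}}{x-y}\prod_{i<s,\ a_i\ne0}\bigl(x^{a_ip^i}+y^{a_ip^i}\bigr).$$

Now let $B$ be two-cluster of size $m$. It has a *splitting* $B=A\sqcup A'$ into nonempty clusters with $\min A>\max A'$. Indeed, take $A'=B\cap[\min B,\min B+p)$, or split anywhere if $B$ is itself a cluster.

Put a double at each integer whose residue occurs in both $A$ and $A'$. Mark an integer $\wedge$ if its residue occurs only in $A$, and $\vee$ if it occurs only in $A'$. On the whole line, join pairs $\vee\cdots\wedge$ by caps, matching them as brackets. Let $\Gamma$ be the resulting set of arcs. The set $C_0$ of marked but unjoined elements of $B$ lies entirely in $A$ or entirely in $A'$.

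For $(i,j)\in\Gamma$, take $i'\in A'$ and $j'\in A$ congruent to $i$ and $j$. The *level* of the arc is $\ell=\lfloor (j'-i')/p\rfloor\ge0$. Put
$$g=\sum_{\Gamma}(\ell-1).$$
Define a diagram $D_B$ and an integer $r_B$ as follows.

1. If $g\ge0$ and $C_0=\emptyset$, keep all arcs and put $C=\emptyset$, $r_B=g$.
2. If $g\ge0$ and $C_0\ne\emptyset$, keep all arcs and put $r_B=0$. Obtain $C$ by raising $C_0$ $g$ times if $C_0\subseteq A$, or lowering it $g$ times if $C_0\subseteq A'$.
3. If $g<0$, there are at least $-g$ classes of caps of level $0$. Their representatives $(i',j')$ are nested, since all of them span $[\max A',\min A]$. Delete the outermost $-g$ of them, with their translates, and add their ends $i',j'$ to $C_0$ to form $C$. Put $r_B=0$.

### 2.3 The cap formula

**Theorem A.** *If $B$ is not two-cluster, then $\Phi T(B)=0$. If $B$ has a splitting $A\sqcup A'$, then*
$$\Phi T(B)=\pm(xy)^e\,\tau_{r_B}\,Z(D_B).$$
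*The sign and the integer $e$ are fixed by requiring $\xi_A\eta_{A'}$ to have coefficient $1$. The pair $(D_B,r_B)$ does not depend on the splitting.*

Let $e_j$ be the elementary symmetric polynomials in $n$ variables, with $e_j=0$ for $j\notin[0,n]$.

**Corollary B.** *For all $n$, and all $S,S'$ and $\gamma$ as in (2),*
$$\sum_\gamma\det\bigl(e_{s_i+p\gamma_i-m+j}\bigr)_{1\le i,j\le m}=\sum_\lambda d_\lambda(S,S')\operatorname{ch}L(\lambda).\tag{3}$$
*Here $\lambda$ runs over the partitions with at most $n$ parts, all at most $m$, for which $B_\lambda$ is two-cluster. The integer $d_\lambda(S,S')$ is the coefficient of $\xi_S\eta_{S'}$ in the product of Theorem A for $B_\lambda$.*

*Proof.* By (2) and the dual Jacobi–Trudi identity, the coefficient of $\chi(\mu)$ on the left is the coefficient of $\xi_S\eta_{S'}$ in $\Phi(u_{B_\mu})$. Apply (1) and Theorem A. ∎

**Tange's rule as a special case.** Consider his set $\Lambda(p-b,p-a)$ with $a,b\ge1$. (If $a$ or $b$ is $0$, his Weyl modules are simple.) Put $m=a+b$ and twist by $\det^a$. His weights become exactly the $\mu$ with
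$$B_\mu=S\sqcup S',\qquad S\subseteq[n+m-p,n+m),\qquad S'\subseteq[0,p),\qquad |S|=a.$$
These two windows are disjoint, and their boundaries modulo $p$ are his walls. Every $\gamma\ne0$ produces a zero row in (3). So the left side is $\chi(\mu)$, and $d_\lambda(S,S')=[\nabla(\mu):L(\lambda)]$.

Let $\lambda$ lie in the same set. The terms of Theorem A in $\mathcal A_{a,b}$ arise from $\xi_A\eta_{A'}$ by reversing caps, replacing factors $x$ by $y$, and exchanging $\xi$ and $\eta$ within $C$. All these moves send $\xi$-indices down and $\eta$-indices up. The result stays in the windows exactly when we only reverse caps that cross no wall. This is the rule of [T1, Theorem 7.1], with the line reflected by transposition.

**Example.** Take $p=3$, $n=4$ and the weight $[31,1]$ of [T1, Example 3.1], which is outside Tange's range. Its twist $(4,2,1,0)$ has $S=\{6,4\}$ and $S'=\{2,1\}$. The left side of (3) is $\chi(4,2,1,0)-\chi(4,1,1,1)$. Apart from $S\cup S'$, linkage and dominance leave three candidates for $B_\lambda$.

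| $B_\lambda$ | $\pm\Phi T(B_\lambda)$ | $d_\lambda$ |
|---|---|---|
| $\{7,3,2,1\}$ | $xy(x-y)\,\omega_1\psi_2\psi_0$ | $0$ |
| $\{7,4,2,0\}$ | $0$ | $0$ |
| $\{7,5,1,0\}$ | $(x+y)(x-y)^2\,\omega_1\langle0,2\rangle$ | $1$ |

The last row is the minuscule weight $(2,2,2,1)$. Hence
$$\operatorname{ch}L(4,2,1,0)=\chi(4,2,1,0)-\chi(4,1,1,1)-\chi(2,2,2,1),$$
and the dimension is $140-20-4=116$.

### 2.4 A positive character formula

A *configuration of type* $\nu\in\mathbb N^n$ is a multigraph $H$ on $\mathbb Z\times\{0,\dots,n\}$, invariant under translation by $(p,0)$, with the following properties.

* Each edge joins some $(j,s-1)$ to $(j,s)$ or to $(j+1,s)$. For each $s$ there are $\nu_s$ edges of the second kind per period.
* Each vertex has at most two edges below it and at most two above it. At heights $0<s<n$ these two numbers are equal.
* The degree of $(j,0)$ is the number of elements of $\{0,\dots,m-1\}$ congruent to $j$.

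Turn $H$ into a system of disjoint curves as follows. Erase the double edges. At each vertex, join two single edges below it to each other, and likewise two single edges above it. If the vertex has exactly one edge on each side, join those two. The ends of the curves are the top and bottom vertices of degree one.

Call $H$ *admissible* if no curve has both ends among $(0,0),\dots,(m-1,0)$. Define a diagram $D(H)$:

* its doubles are the top vertices of degree two in $H$;
* its caps are the curves with both ends at the top;
* its cluster consists of the top ends of the curves whose other end is among $(0,0),\dots,(m-1,0)$.

On the cylinder $(\mathbb R/p\mathbb Z)\times[0,n]$, let $o(H)$ count the contractible closed curves and $q(H)$ the noncontractible ones. Define nonnegative integers $N(q,r)$ by
$$(x+y)^q=\sum_rN(q,r)\,(xy)^{(q-r)/2}\,\tau_r .$$

**Theorem C.** *Let $\lambda$ be a partition with at most $n$ parts, all at most $m$, such that $B=B_\lambda$ is two-cluster. For every $\nu\in\mathbb N^n$ with $|\nu|=|\lambda|$,*
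$$\dim L(\lambda)_\nu=[\textstyle\bigwedge^\nu V:T(B)]=\displaystyle\sum_H2^{o(H)}N(q(H),r_B),$$
*where $H$ runs over the admissible configurations of type $\nu$ with $D(H)=D_B$.*

If the cluster of $D_B$ is nonempty, then $q(H)=r_B=0$ and the factor $N$ equals $1$.

**Corollary D.**

*(i) For all $n$, $p$, $i\ne j$ and all $a=\sum a_sp^s$, $b=\sum b_sp^s$ written in base $p$,*
$$\operatorname{ch}L(a\varpi_i+b\varpi_j)=\prod_s\operatorname{ch}L(a_s\varpi_i+b_s\varpi_j)^{[s]},$$
*and every factor is a Frobenius twist of a character given by Theorem C.*

*(ii) Let $1\le a,b<p$. Let $\mu$ be a $p$-regular partition of $d$ with at most $a+b$ parts, such that*
$$\mu_1-\mu_a\le p-a,\qquad \mu_{a+1}-\mu_{a+b}\le p-b.$$
*Then the dimension of the simple $\Bbbk S_d$-module $D^\mu$ is given by Theorem C with $\lambda=\mu^T$ and $\nu=(1^d)$.*

*Proof.* The product in (i) is Steinberg's theorem. For each factor take $m=\max(2,a_s+b_s)$. Then $B_\lambda$ is a union of two intervals, each with fewer than $p$ elements. For (ii), use $\dim D^\mu=[V^{\otimes d}:T(\mu)]$ with $m=a+b$. ∎

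## 3. Folded tilting characters

The *content* $c$ of a set records the number $c_i$ of its elements of each residue $i$. By linkage, all Weyl factors of $T(B)$ have the content of $B$. The algebra $\mathcal A$ is also graded by content, and $\Phi$ preserves this grading. Only contents with all $c_i\le2$ occur in $\mathcal A$.

Define the *$\xi$-degree* by giving $\xi_j$ degree $j$, $x$ degree $p$, and $\eta_j,y$ degree $0$. Define the *$\eta$-degree* symmetrically.

We use three standard facts.

**(F1)** Tensor products of tilting modules are tilting, and so are their restrictions to Levi subgroups [D].

**(F2)** For $GL_a$ with $a\le p$, the map $u_S\mapsto\xi_S$ sends $\operatorname{ch}T(S)$ to $\xi_S$ if $S$ is a cluster, and to $0$ otherwise. This is the modular Verlinde formula of Georgiev–Mathieu and Andersen–Paradowski [J, II.E.12]. Clusters are the weights of the fundamental alcove, and the map takes alternating sums over affine Weyl group orbits.

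**(F3)** The functors $V\otimes-$ and $V^*\otimes-$ split into biadjoint functors $F_i$ and $E_i$, for $i\in\mathbb Z/p$. They act on $K$ as the derivations $u_j\mapsto u_{j+1}$ and $u_{j+1}\mapsto u_j$ for $j\equiv i$. Each pair is an $\mathfrak{sl}_2$-categorification [CR, §7.5]. In particular, $F_i$ has a natural endomorphism $X$ with a single eigenvalue. If $E_iM=0$ and $M$ has weight $c_i-c_{i+1}=2$, then the adjunction unit and its composite with $E_iX$ give an isomorphism $M\oplus M\cong E_iF_iM$ [CR, Theorem 5.27].

The same formulas define derivations $E_i,F_i$ of $\mathcal A$, and these commute with $\Phi$.

Multiplication by $\sum_sz^s\operatorname{ch}\bigwedge^sV$ on $K$ is the substitution
$$u_j\mapsto u_j+zu_{j+1}.\tag{4}$$
This substitution also makes sense on the $\xi_j$ and on the $\eta_j$. The determinant acts by shifting indices, which is invertible. Hence $\ker\Phi$ is an ideal of $K$. For the same reason, $\mathcal A_{a,b}$ is a module over the character ring of $GL_a\times GL_b$.

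**Lemma 1.**

(a) *If $M$ is tilting and $\Phi M=0$, then $\Phi$ kills every summand of $M$.*

(b) *If $B$ is not two-cluster, then $\Phi T(B)=0$.*

(c) *The elements $t_B=\Phi T(B)$, for $B$ two-cluster, are linearly independent. For every splitting of $B$, the coefficient of $\xi_A\eta_{A'}$ in $t_B$ is $1$.*

*Proof.* (a) Consider the component in $\mathcal A_{a,b}$. We may assume $a,b\le p$. If $a$ or $b$ is zero, use (F2).

Otherwise, restrict $M$ to $GL_a\times GL_b$ and apply the map of (F2) in each factor, using $\eta$ in the second. By (F1) and (F2), the result $\rho(M)$ is a nonnegative combination of basis monomials. Laplace expansion of Weyl's numerator shows that the $(a,b)$-component of $\Phi M$ is
$$Q\cdot\rho(M),\qquad Q=\prod_{i\le a<j}(z_i-z_j),$$
where $z_1,\dots,z_m$ are the torus coordinates. The part of $Q$ that raises the $\xi$-degree most is $(z_1\cdots z_a)^b$, which acts invertibly. So $Q$ acts injectively. Thus $\rho(M)=0$, and by positivity $\rho$ kills every summand of $M$.

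(b) The set $B$ contains $b_1<b_2<b_3$ with both differences at least $p$. Given $b_2$, choose $b_1$ maximal and $b_3$ minimal. Each of $[b_1,b_2]$ and $[b_2,b_3]$ then contains at most $p$ gaps between consecutive elements of $B$. Shrink these gaps, keeping them positive, until both differences equal $p$. Call the new set $B'$.

Some residue occurs three times in $B'$, so $\Phi T(B')=0$. The weight of $B$ is the weight of $B'$ plus a dominant weight $\kappa$. Hence $T(B)$ is a summand of $T(B')\otimes T(\kappa)$. Since $\ker\Phi$ is an ideal, (a) applies.

(c) Put $\|B\|=\sum_{j\in B}j^2$. Let $\{s_i\}$ be a cluster and $h$ the midpoint of its extreme elements, so that $|s_i-h|<p/2$. For a nonzero integer vector $\gamma$ with sum zero,
$$\sum(s_i+p\gamma_i)^2-\sum s_i^2=p^2\sum\gamma_i^2+2p\sum(s_i-h)\gamma_i>0 .$$
By (2), $\xi_A\eta_{A'}$ therefore has coefficient $1$ in $\Phi(u_B)$, and it occurs in another $\Phi(u_{B'})$ only if $\|B'\|>\|B\|$. The function $\|\cdot\|$ is strictly increasing for the dominance order. Both claims follow by triangularity. ∎

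Put $\mathcal B=\{\pm t_B: B\text{ two-cluster}\}$. By Lemma 1, the $t_B$ form a basis of $\Phi(K)$. For tilting $M$, the coefficient of $t_B$ in $\Phi M$ is $[M:T(B)]$.

A *periodic permutation* is a bijection $w$ of $\mathbb Z$ with $w(j+p)=w(j)+p$. It acts on $\mathcal A$ by substituting indices and fixing $x,y$.

**Lemma 2.** *Let $t\in\mathcal B$ have content $c$.*

(a) *If a periodic permutation $w$ is increasing on each set $\{j\in\mathbb Z:c_j=h\}$, $h=0,1,2$, then $wt\in\mathcal B$.*

(b) *If $(c_i,c_{i+1})=(2,0)$, then $F_it\in\mathcal B$.*

*Proof.* (a) Let $\sigma_i$ be the periodic transposition of $i$ and $i+1$. Suppose $d=c_i-c_{i+1}>0$. Checking the three cases $(1,0)$, $(2,0)$, $(2,1)$ shows that $F_i^d/d!$ acts on the content space $c$ of $\mathcal A$ as $\pm\sigma_i$, with inverse $E_i^d/d!$.

Both divided powers preserve $K$. They have nonnegative matrices in the basis $t_B$, because $E_i$ and $F_i$ preserve tilting modules. Mutually inverse nonnegative integer matrices are permutation matrices. Hence $\sigma_it\in\mathcal B$ whenever $c_i\ne c_{i+1}$.

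Now induct on the number of inversions of $w$ modulo translation. If there are none, $w$ is a shift, which corresponds to tensoring with a power of the determinant. Otherwise $w(i)>w(i+1)$ for some $i$. Then $c_i\ne c_{i+1}$, and induction applies to $w\sigma_i$ and $\sigma_it$.

(b) Let $t=\pm\Phi T$ with $T$ indecomposable. Then $E_iT=0$. By (F3) and adjunction,
$$\operatorname{End}(F_iT)=F_i(\operatorname{End}T)+X\cdot F_i(\operatorname{End}T).$$
Here $\operatorname{End}T$ is local, and $X$ commutes with its image and has a single eigenvalue. So $\operatorname{End}(F_iT)$ is local, and $F_iT$ is indecomposable. Finally $F_it\ne0$, because $E_iF_it=2t$. ∎

For $2k\le m$ and $m-k\le p$, put $B^k=[0,m-k)\cup[p,p+k)$. This is the unique set of nonnegative integers with its content and its sum. So $T(B^k)$ has no lower Weyl factor. Since $\psi_{j+p}\psi_j=(x-y)\omega_j$, we get
$$t_{B^k}=\pm(x-y)^k\,\omega_0\cdots\omega_{k-1}\,\psi_{[k,m-k)}.\tag{5}$$

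## 4. The factor $\tau_r$

**Lemma 3.** *Let $m=2k$ and $\Omega=t_{B^k}$. Then $\tau_r\Omega\in\mathcal B$ for every $r\ge0$.*

For $k=1$ this is Donkin's formula $T(p-1+pr)\cong T(p-1)\otimes T(r)^{[1]}$. So assume $2\le k<p$.

Let $R_\theta$, for $\theta\in\mathbb N^{\mathbb Z/p}$, be the Khovanov–Lauda–Rouquier algebras of the cyclic quiver, and put $\delta=(1,\dots,1)$. Write $1_{\mathbf j}$ for the idempotent of a word $\mathbf j$, and $\circ$ for induction. The character of a module $M$ is the function $\mathbf j\mapsto\dim1_{\mathbf j}M$. Its *words* are those where this function is nonzero. We use the following published results.

**(K1)** Characters of simple modules are linearly independent. The character of an induced module is the shuffle product of the characters. Induction and restriction satisfy the Mackey theorem [KL].

**(K2)** The algebra $\bigoplus_{|\theta|=d}R_\theta$ surjects onto $\Bbbk S_d$, and the $1_{\mathbf j}$ map to the Jucys–Murphy weight idempotents [BK]. It therefore surjects onto $\operatorname{End}_G(V^{\otimes d})$. After rotating the vertex labels,
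$$1_{\mathbf j}V^{\otimes d}=F_{\mathbf j}\Bbbk,\qquad F_{\mathbf j}=F_{j_d}\cdots F_{j_1}.$$
So the summands $T(B)$ of $V^{\otimes d}$ give pairwise nonisomorphic simple modules $M_B$ with $\dim1_{\mathbf j}M_B=[F_{\mathbf j}\Bbbk:T(B)]$.

**(K3)** Let $Y$ be a minuscule imaginary module. This means a simple $R_\delta$-module whose words all start with one fixed vertex, taken as the affine vertex, and all end with another fixed vertex [K, §5]. For $h\ge s$ there is an equivalence $\beta$ from polynomial $GL_h$-modules of degree $s$ to modules over $R_{s\delta}/\operatorname{Ann}(Y^{\circ s})$. These equivalences take tensor products to induction products. If $\kappa_1\ge2$, then $\beta(L(\kappa))$ has a word with two equal adjacent letters. See [KM, Introduction, Theorems 4, 5 and 9].

*Proof of Lemma 3.* We compute $F_{\mathbf j}\Omega$ in two ways, for words $\mathbf j$ of weight $r\delta$.

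*Step 1: one cluster.* Let $J=[0,k)$ and $\epsilon=(-1)^{k-1}$. Apply (K2) to $GL_k$, whose trivial weight has label $J$. Let $Y_s$ be the module attached to the cluster obtained by raising $J$ $s$ times. By (F2), for every word $\mathbf j$ of weight $s\delta$,
$$F_{\mathbf j}\xi_J=\dim(1_{\mathbf j}Y_s)\,(\epsilon x)^s\,\xi_J .\tag{6}$$
For $s=1$, the left side is nonzero exactly for the words consisting of $k-1$, then a shuffle of $(k,\dots,p-2)$ and $(k-2,\dots,0)$, then $p-1$. Concatenating such words shows that all the $Y_s$ exist. It also follows that $Y_1$ is minuscule imaginary. Take $Y=Y_1$ in (K3).

By (6), the restriction of $Y_s$ to $R_\delta^{\otimes s}$ has the character of the simple module $Y^{\boxtimes s}$. Hence $Y_s$ is a simple quotient of $Y^{\circ s}$, and $Y_s=\beta(L(\kappa))$ for some $\kappa$. No word of $Y_s$ has two equal adjacent letters, because $F_i^2\xi_S=0$. So $\kappa=(1^s)$, that is, $Y_s=\beta(\bigwedge^s\Bbbk^h)$.

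*Step 2: the first computation.* By (5), $\Omega=\pm(x-y)^k\xi_J\eta_J$. Expand $F_{\mathbf j}\Omega$ by the Leibniz rule. In a nonzero term, both the $\xi$-part and the $\eta$-part again have the residues of $J$. So both subwords have weight in $\mathbb N\delta$. Therefore
$$F_{\mathbf j}\Omega=\epsilon^r\sum_{s+s'=r}\dim1_{\mathbf j}(Y_s\circ Y_{s'})\;x^sy^{s'}\,\Omega .$$
By Pieri's rule and (1), the multiplicity of $L(\kappa^T)$ in $\bigwedge^s\Bbbk^h\otimes\bigwedge^{s'}\Bbbk^h$ is the dimension of the $(s,s')$-weight space of the $GL_2$-module $T(\kappa)$. So (K3) gives
$$F_{\mathbf j}\Omega=\epsilon^r\sum_{\kappa}\dim1_{\mathbf j}\beta(L(\kappa^T))\;\operatorname{ch}T(\kappa)(x,y)\;\Omega,\tag{7}$$
where $\kappa$ runs over the partitions of $r$ with at most two parts.

*Step 3: the second computation.* The weight of $B^k$ is the rectangle $((p-k)^k)$. It is a $p$-core, so its block of the symmetric group algebra is a matrix algebra. Let $\alpha\in\mathbb N^{\mathbb Z/p}$ count the residues of its boxes. The rectangle has only $p-1$ diagonals, so some coordinate of $\alpha$ is zero.

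Let $f=1_{\alpha,r\delta}\in R=R_{\alpha+r\delta}$ be the identity element of $R_\alpha\otimes R_{r\delta}$. For the simple $R$-modules $M_B$ with $B$ two-cluster, write $fM_B=M_{B^k}\boxtimes P_B$. By (K2), $\dim1_{\mathbf j}P_B=[F_{\mathbf j}T(B^k):T(B)]$. Hence
$$F_{\mathbf j}\Omega=\sum_B\dim(1_{\mathbf j}P_B)\,t_B .\tag{8}$$

We claim that the nonzero $P_B$ are simple and pairwise nonisomorphic. By the Mackey theorem, $fRf$ is generated as an $R_\alpha\otimes R_{r\delta}$-bimodule by $f$ together with elements of the left ideals
$$R\,1_{\alpha-\gamma,\gamma,\gamma,r\delta-\gamma},\qquad 0\ne\gamma\le\alpha,\quad\gamma\le r\delta .$$
Suppose one of these idempotents acts nontrivially on $M_B$. Let $c=(2^k,0^{p-k})$ be the content of $B^k$, and put $v_j=\gamma_{j-1}-\gamma_j$. Then $T(B)$ is a summand of some $F_{\mathbf i}\Bbbk$ whose intermediate contents include $c-v$, $c$ and $c+v$.

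By Lemma 1, $\Phi(F_{\mathbf i}\Bbbk)\ne0$. So all these contents have entries in $\{0,1,2\}$. As every $c_j$ is $0$ or $2$, this forces $v=0$. Then $\gamma$ is a positive multiple of $\delta$, which contradicts $\gamma\le\alpha$.

Thus $fRf$ and $R_\alpha\otimes R_{r\delta}$ have the same image in $\operatorname{End}(\bigoplus_BfM_B)$. The nonzero $fM_B$ are simple and pairwise nonisomorphic over $fRf$. This proves the claim.

By (K1), we may now compare the coefficients of the simple character of $\beta(L(1^r))$ in (7) and (8). This gives $\epsilon^r\tau_r\Omega=t_B$ for some $B$. ∎

## 5. Proofs of Theorems A and C

Let $\mathcal Z$ be the set of all elements $\pm(xy)^e\tau_rZ(D)$, where $r=0$ unless the cluster of $D$ is empty, and $e=0$ if $D$ has no arcs. We first show that $\mathcal Z=\mathcal B$, and then match the labels.

**Lemma 4.** $\mathcal Z\subseteq\mathcal B$.

*Proof.* Induct on the number of classes of caps.

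Suppose there are none. Raising a cluster $J$ multiplies $\prod_{j\in J}\omega_j$ by $xy$. So we can absorb $(xy)^e$ and write our element as
$$\pm\tau_r(x-y)^k\prod_{j\in J}\omega_j\cdot\psi_C$$
for a cluster $J$. Choose a cluster $J'$ representing the residues missing from $J$ and $C$. Let $w$ be the periodic permutation mapping $[0,k)$, $[k,m-k)$ and $[m-k,p)$ increasingly onto $J$, $C$ and $J'$. Since these are clusters, $w$ satisfies the hypothesis of Lemma 2(a) for the content of $B^k$. Apply that lemma to (5) if $C\neq\emptyset$, and to the element of Lemma 3 if $C=\emptyset$.

Otherwise choose a cap $(i,j)$ with no cap inside it. The points strictly between $i$ and $j$ have content $0$ or $2$. By Lemma 2(a) we may move $j$ past them, and so assume $j=i+1$. Let $D'$ be obtained by replacing this cap by a double at $i$. Since $F_i\omega_i=\langle i,i+1\rangle$, we have $Z(D)=F_iZ(D')$. Apply induction and Lemma 2(b). ∎

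Decompose $\bigwedge^\nu V$ by tensoring with one factor at a time and projecting onto a content after each step. A piece that passes through a content with an entry greater than $2$ is killed by $\Phi$.

Consider one step for any other nonzero piece. By (4), it moves $d_j$ indices of residue $j$ one place to the right, where $0\le d_j\le c_j$ and $\sum_jd_j=\nu_s$. The new content is $c_j-d_j+d_{j-1}$. The two contents and $\nu_s$ determine all the $d_j$. Drawing $d_j$ slanted and $c_j-d_j$ vertical edges above $(j,s-1)$ gives a configuration $H$. Call the corresponding tilting module $M_H$. Then
$$\Phi(\textstyle\bigwedge^\nu V)=\displaystyle\sum_H\Phi M_H.$$

**Lemma 5.** *If $H$ is not admissible, then $\Phi M_H=0$. Otherwise*
$$\Phi M_H=\pm(xy)^e\,2^{o(H)}(x+y)^{q(H)}Z(D(H))$$
*for some $e$, with $e=0$ if $D(H)$ has no arcs.*

*Proof.* Induct on the number of layers. With no layers, this is (5) for $k=\max(0,m-p)$, where $B^k=[0,m)$.

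By (4), a new layer replaces each index $j$ of content one by $j+d_j$. It replaces $\omega_j$ by $\omega_j$, $\langle j,j+1\rangle$ or $\omega_{j+1}$, according as $d_j=0$, $1$ or $2$. In other words, the indices follow the new edges.

Wherever two single edges arrive at the same vertex, simplify using the following identities, which are immediate from the definitions:
$$\langle h,j\rangle\langle j,l\rangle=-\omega_j\langle h,l\rangle,\qquad \langle h,j\rangle\psi_j=-\omega_j\psi_h,$$
$$\langle j,j\rangle=2\omega_j,\qquad \langle j,j+p\rangle=(x+y)\omega_j,$$
$$\psi_j\psi_j=0,\qquad \psi_{j+p}\psi_j=(x-y)\omega_j .$$
A bracket can be translated by $p$ at the cost of a power of $xy$. We never translate a factor $\psi$. Its index therefore follows the curve in the strip that starts among $(0,0),\dots,(m-1,0)$.

The first line concatenates curves. The second line evaluates closed curves, which are simple on the cylinder and so have winding number $0$ or $\pm1$.

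The third line applies when a curve acquires two bottom ends. Such a curve is disjoint from its translates, so its ends are less than $p$ apart. The bottom vertices of degree one in $[0,m)$ form a cluster. Hence the two indices differ by $0$ or $\pm p$. They are equal exactly when admissibility fails. Otherwise the cluster loses two elements and we gain a factor $\pm(x-y)$, as the definition of $Z$ requires.

Finally, the number of classes of arcs never decreases. If it is zero at the end, no bracket has occurred, and $e=0$. ∎

### Proof of Theorem A

The vanishing statement is Lemma 1(b).

The characters of the modules $\bigwedge^\nu V\otimes\det^{-s}$ span $K$, and $\mathcal Z$ is stable under shifting indices. A noncontractible closed curve can occur only when the cluster is empty. So Lemma 5 shows that $\mathcal Z$ spans $\Phi(K)$. Together with Lemma 4 and the linear independence of the $t_B$, this gives $\mathcal Z=\mathcal B$.

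Take any expression $t_B=\pm(xy)^e\tau_rZ(D)$ as an element of $\mathcal Z$. Take any splitting $B=A\sqcup A'$, and put $a=|A|$. We show that $(D,r)$ is the pair constructed from this splitting in §2.2. This also proves that the pair is independent of the splitting. Write $\Sigma S$ for the sum of a set $S$.

The component of $t_B$ in $\mathcal A_{s,m-s}$ is nonzero for $k\le s\le m-k$. It has a unique term of greatest $\xi$-degree. That term takes:

* $x^{k+r}$ from $\tau_r(x-y)^k$;
* $\xi$ at the right end of each cap;
* $\xi$ at the $s-k$ largest elements of $C$.

Call its $\xi$-degree $h_s$. Every Weyl factor of $T(B)$ is dominated by $B$. So $h_s$ is at most the sum of the $s$ largest elements of $B$. By Lemma 1(c), equality holds for $s=a$, and the top term there is $\xi_A\eta_{A'}$.

Let $C_\wedge$ consist of the $a-k$ largest elements of $C$, and put $C_\vee=C\setminus C_\wedge$. Compare residues in the top term. The doubles of $D$ are those of $\Gamma$. Every cap of $D$ is marked $\vee\cdots\wedge$. The points of $C_\wedge$ are marked $\wedge$, and those of $C_\vee$ are marked $\vee$. Every marked point under a cap of $D$ is an end of another cap of $D$, so all caps of $D$ belong to $\Gamma$.

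If $C_\wedge\ne\emptyset$, then $h_{a-1}=h_a-\min C_\wedge$. If $C_\vee\ne\emptyset$, then $h_{a+1}=h_a+\max C_\vee$. In these respective cases, the bounds on $h_{a\pm1}$ give
$$\min C_\wedge\ge\min A,\qquad \max C_\vee\le\max A'.\tag{9}$$

Subtracting the $\eta$-degree of the top term from its $\xi$-degree gives
$$\Sigma A-\Sigma A'=(k+r)p+\sum_{(i,j)\in D}(j-i)+\Sigma C_\wedge-\Sigma C_\vee .$$
Let $C_\wedge^*\subseteq A$ and $C^*_\vee\subseteq A'$ have the same residues as $C_\wedge$ and $C_\vee$. Each arc satisfies $j'-i'=j-i+p\ell$. So the last equation becomes
$$p\sum_{(i,j)\in D}(\ell-1)=pr+(\Sigma C_\wedge-\Sigma C^*_\wedge)+(\Sigma C^*_\vee-\Sigma C_\vee).\tag{10}$$
Both brackets are nonnegative by (9), because $A$ and $A'$ are clusters.

*Suppose $C_\wedge$ or $C_\vee$ is empty.* Then $D$ contains all of $\Gamma$. So the left side of (10) is $pg$, and $g\ge0$. If $C=\emptyset$, then $r=g$, which is case 1. Otherwise $r=0$. A cluster is determined by its residues and its sum, so (10) gives case 2.

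*Suppose both are nonempty.* Since $C$ is a cluster, (9) gives
$$C_\wedge\subseteq[\min A,\min A+p),\qquad C_\vee\subseteq(\max A'-p,\max A'].$$
Hence $C_\wedge=C_\wedge^*$ and $C_\vee=C_\vee^*$. Also $r=0$, so both sides of (10) vanish.

The caps of $\Gamma$ missing from $D$ join the $h$-th largest element of $C_\vee$ to the $h$-th smallest element of $C_\wedge$, for $1\le h\le\min(|C_\vee|,|C_\wedge|)$. They have level $0$, so their number is $-g$. Any other cap $(i',j')$ of level $0$ belongs to $D$. It spans $[\max A',\min A]$ and covers no point of $C$, so it lies inside all the missing caps. This is case 3. ∎

### Proof of Theorem C

The first equality is (1). Its right side is the coefficient of $t_B$ in $\sum_H\Phi M_H$.

For admissible $H$, Lemma 5 gives
$$\Phi M_H=\pm\sum_r2^{o(H)}N(q(H),r)\,(xy)^{e_r}\tau_rZ(D(H))$$
for certain integers $e_r$. By the preceding proof, each element $(xy)^{e_r}\tau_rZ(D(H))$ that occurs equals $\pm t_{B'}$ for some $B'$ with $(D_{B'},r_{B'})=(D(H),r)$. Different $r$ give different $B'$. Since $M_H$ is tilting, each $t_{B'}$ has a nonnegative coefficient, which must be $2^{o(H)}N(q(H),r)$.

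Finally, $\Sigma B'=\Sigma B$ because $|\nu|=|\lambda|$. The total degree fixes the power of $xy$. So $B'=B$ exactly when $D(H)=D_B$ and $r=r_B$. Summing over $H$ proves the formula. ∎

## 6. A supplement on whole tilting characters

Lemma 2 also lets Tange's own induction run with any number of walls. In this section $m$ is arbitrary.

Cut $\mathbb Z$ into finite segments by a $p$-periodic set of walls. Let $\mathcal X$ be the family of $m$-element sets with a prescribed number of elements in each segment. Assume that among the translates of any one segment by multiples of $p$, at most two are partly filled.

For $B\in\mathcal X$, superimpose each such pair of segments. Mark a position $\wedge$ if it is occupied only in the upper segment, and $\vee$ if it is occupied only in the lower one. Join pairs $\vee\cdots\wedge$ by caps within the segment. Choose $B^\circ\in\mathcal X$ whose elements are pushed to the left in the upper segment of each pair, and to the right in the lower one.

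**Proposition 6.** *Suppose the Weyl module labelled by $B^\circ$ is simple. Then for every $B\in\mathcal X$, we have $\operatorname{ch}T(B)=\sum u_{B'}$, where $B'$ runs over the sets obtained by reversing a subset of the caps of $B$.*

*Proof.* The $E_i,F_i$ that cross no wall generate a product of special linear Lie algebras. The rational span $K_{\mathcal X}$ of the $u_B$, $B\in\mathcal X$, is an outer tensor product of modules of the form $\bigwedge^a\otimes\bigwedge^b$. A highest weight vector tensored with a lowest weight vector generates such a module, so $u_{B^\circ}=\operatorname{ch}T(B^\circ)$ generates $K_{\mathcal X}$. Thus $K_{\mathcal X}$ is spanned by tilting characters. It follows that the $\operatorname{ch}T(B)$, $B\in\mathcal X$, form a basis of it.

If $B$ has no caps, it is the least element of $\mathcal X$ with its content. The formula follows in this case.

All $\mathfrak{sl}_2$-weights of $K_{\mathcal X}$ lie in $[-2,2]$. So, by the proof of Lemma 2, $F_i$ preserves indecomposability on weights $1$ and $2$, and $E_i$ does so on weight $-1$. Shorten an innermost cap by one step, or replace it by a double at its left end if its ends are adjacent. The proposed sum for $B$ is obtained from the sum for the new set by one of these three operations. Induction on the number of caps, and then on the length of the chosen cap, completes the proof. ∎

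Theorem 6.1 of [T1] is the case of Tange's two walls, where the hypothesis holds by [T1, Lemma 5.1(ii)]. The hypothesis also holds whenever $B^\circ$ labels a determinant twist of a $p$-core, with no bound on the hook lengths.

## References

[BK] J. Brundan, A. Kleshchev, *Blocks of cyclotomic Hecke algebras and Khovanov–Lauda algebras*, Invent. Math. 178 (2009).

[CR] J. Chuang, R. Rouquier, *Derived equivalences for symmetric groups and $\mathfrak{sl}_2$-categorification*, Ann. of Math. 167 (2008).

[D] S. Donkin, *On tilting modules for algebraic groups*, Math. Z. 212 (1993).

[HT] D. Hemmer, P. Turek, *New columns in decomposition matrices of symmetric groups for every block*, arXiv:2606.28731.

[J] J. C. Jantzen, *Representations of Algebraic Groups*, 2nd ed., AMS, 2003.

[K] A. Kleshchev, *Cuspidal systems for affine Khovanov–Lauda–Rouquier algebras*, Math. Z. 276 (2014).

[KL] M. Khovanov, A. Lauda, *A diagrammatic approach to categorification of quantum groups I*, Represent. Theory 13 (2009).

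[KM] A. Kleshchev, R. Muth, *Imaginary Schur–Weyl duality*, Mem. Amer. Math. Soc. 245 (2017). Theorem numbers refer to arXiv:1312.6104.

[MP] O. Mathieu, G. Papadopoulo, *A character formula for a family of simple modular representations of $GL_n$*, Comment. Math. Helv. 74 (1999).

[R] T. E. Rasmussen, *Multiplicities of second cell tilting modules*, J. Algebra 288 (2005).

[RS] B. Rhoades, M. Skandera, *Temperley–Lieb immanants*, Ann. Comb. 9 (2005).

[RW] S. Riche, G. Williamson, *Tilting modules and the $p$-canonical basis*, Astérisque 397 (2018); *Smith–Treumann theory and the linkage principle*, Publ. Math. IHÉS 136 (2022).

[T1] R. Tange, *A combinatorial translation principle and diagram combinatorics for the general linear group*, Transform. Groups, doi:10.1007/s00031-022-09710-2.

[T2] R. Tange, *Injective and tilting resolutions and a Kazhdan–Lusztig theory for the general linear and symplectic group*, arXiv:2109.10709.

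[U] A. Utiralova, *The highest weight theory for representations of general linear groups in the Verlinde categories in positive characteristic*, arXiv:2501.15778.
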